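\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Vanishing viscosity with measurable data]{Convergence and failure of the vanishing viscosity process for state-constraint Hamilton--Jacobi equations with measurable data}
\author{Claude}
\date{Autonomous unpublished manuscript}

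\begin{abstract}
We study the limit $\eps\to0$ in $u^\eps+H(Du^\eps)-\eps\Delta u^\eps=f$ with state constraints, when $f$ is only bounded and measurable. In dimension $n\ge2$, among smooth strictly convex Hamiltonians of power growth $1<p\le 2$, the limit exists for every such $f$ if and only if $H$ is a multiple of $|\xi|^2$. In that case it is the maximal almost everywhere subsolution $u$, and $u^\eps\ge u-C\eps|\log\eps|$ with no regularity of $f$. For every other $H$, including $|\xi|^p$ with $1<p<2$, there is a nonnegative compactly supported $f$, locally Lipschitz outside one segment, for which $u^\eps$ has no limit. We also find the regularity of $f$ that restores convergence for all convex $H$: it suffices that $f\in W^{1,n-1}$, an exponent which is sharp, or that $f\in BV$ in the plane. The counterexample rests on a periodic beam of characteristics along which viscosity lowers the cost.
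\end{abstract}

\maketitle

\section{Introduction}

\subsection{Settings}
Throughout, $\Omega\subset\R^n$ is a bounded connected open set with $C^2$ boundary, $f\in L^\infty(\Omega)$ and $0<\eps<1$. We consider
\begin{equation}\label{eq:eps}
\begin{cases}
u^\eps+H(Du^\eps)-f-\eps\Delta u^\eps=0 &\text{a.e. in }\Omega,\\
u^\eps(x)\to+\infty &\text{as }\dist(x,\partial\Omega)\to0.
\end{cases}\tag{PDE$_\eps$}
\end{equation}
Solutions belong to $\cW(\Omega):=\bigcap_{r<\infty}W^{2,r}_{\rm loc}(\Omega)$. The first of the following assumptions is always in force. The second is used only where stated.
\begin{itemize}
\item[(H1)] $H:\R^n\to[0,\infty)$ is convex, $H(0)=0$, and for some $1<p\le2$ and $c_0,C_0>0$,
\[
c_0|\xi|^p-C_0\le H(\xi)\le C_0(1+|\xi|^p).
\]
\item[(H2)] $H$ is smooth in $\R^n\setminus\{0\}$, and $D^2H$ is positive definite there.
\end{itemize}
The normalization $H(0)=\min H=0$ can be achieved by subtracting affine functions from $u^\eps$ and $f$.

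The model is $H(\xi)=|\xi|^p$. For it, Lasry and Lions \cite{LL} proved that \eqref{eq:eps} has a unique solution for every $f\in L^\infty(\Omega)$. This solution is the value of a discounted control problem in which a diffusion with noise $\sqrt{2\eps}\,d\mathbb B_t$ must be kept in $\Omega$, and $f$ is the spatial part of the running cost. Solutions exist for every $H$ satisfying (H1) (see the Appendix). We write $u^\eps$ for any one of them, as no result below depends on the choice.

The natural candidate for the limit is
\begin{equation}\label{eq:0}
u:=\sup\big\{v\in W^{1,\infty}(\Omega):\ v+H(Dv)\le f\ \text{a.e. in }\Omega\big\}.\tag{PDE$_0$}
\end{equation}
When $f\in C(\overline\Omega)$, this is the state-constraint viscosity solution of Soner \cite{Soner}, and it is the limit of $u^\eps$; see \cite{CDL,HT}. Both $u^\eps$ and $u$ are defined for all bounded measurable $f$. We ask whether $u^\eps$ still converges in this class. The answer turns out to depend on the Hamiltonian in a rigid way.

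\subsection{Relevant literature}
Our starting point is the work of Han and Tu \cite{HT}. For $H=|\xi|^p$ and nonnegative Lipschitz $f$ vanishing on $\partial\Omega$, they proved $u^\eps\ge u-C\sqrt\eps$ and an upper bound of the same order away from the boundary layer. They also noted that $u^\eps$ depends continuously on $f$ in the weak$^*$ topology of $L^\infty$, and that this continuity is hard to quantify. Dutta, Nguyen and Tu \cite{DNT} treated $p>2$. For Cauchy problems, Chaintron and Daudin \cite{CD1,CD2} improved the classical rate $\sqrt\eps$ of \cite{CL} to the optimal $\eps|\log\eps|$ for quadratic and uniformly convex Hamiltonians. All these results concern regular data.

First-order equations with measurable dependence on $x$ were studied by Camilli and Siconolfi \cite{CS}, through almost everywhere subsolutions and the associated metric. For Hamiltonians that jump across an interface, the viscous approximation is known to converge; see \cite{BBCI,LS} and the book \cite{BC}. In the linear theory, small-time heat kernel asymptotics hold with measurable coefficients \cite{Norris,HR}. Our treatment of $H=|\xi|^2$ is close to that theory, and adapts the exponential weights of Agmon \cite{Agmon} and Davies \cite{Davies}.

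On the negative side, Liu, Tran and Yu \cite{LTY} recently showed that the vanishing viscosity limit can fail to exist for an \emph{ergodic} problem with a mechanical Hamiltonian. There the limit equation has many solutions, and the question is one of selection. Here the discount is fixed and the obstruction is different. It is closer in spirit to Nadirashvili's example \cite{Nad} for elliptic operators with measurable coefficients. We know of no earlier example of nonconvergence for a discounted equation with a convex Hamiltonian of the form $H(\xi)-f(x)$.

\subsection{Main results}
The first theorem is the central result of the paper.

\begin{thm}[Failure of convergence]\label{thm:fail}
Let $n\ge2$. Assume {\rm(H1)}, {\rm(H2)}, and that $H$ is not a multiple of $|\xi|^2$. Then there are a closed segment $\Sigma\subset\Omega$ and a nonnegative $f\in L^\infty(\Omega)$ with compact support, locally Lipschitz in $\Omega\setminus\Sigma$ with
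\begin{equation}\label{eq:Df}
|Df(x)|\le C/\dist(x,\Sigma),
\end{equation}
for which the following holds. There are sequences $\eps_j,\eps_j'\to0$, a ball $B\subset\Omega$ and $c>0$ such that
\[
u^{\eps_j'}\to u\ \text{ locally uniformly in }\Omega,\qquad u^{\eps_j}\le u-c\ \text{ in }B\ \text{ for all }j.
\]
In particular, $u^\eps$ has no limit, even in the sense of distributions.
\end{thm}

The excluded Hamiltonians behave in the opposite way.

\begin{thm}[Quadratic Hamiltonians]\label{thm:quad}
Let $H(\xi)=a|\xi|^2$ with $a>0$. For every $f\in L^\infty(\Omega)$, $u^\eps\to u$ locally uniformly in $\Omega$. Moreover,
\[
u^\eps-u\ge-\frac{n}{2a}\,\eps|\log\eps|-C\eps\qquad\text{in }\Omega,
\]
where $C$ depends only on $a$, $\Omega$ and $\|f\|_\infty$.
\end{thm}

For $p=2$ this improves the lower bound of \cite{HT} and removes all assumptions on the bounded function $f$.

\begin{rem}\label{rem:heur}
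Here is a heuristic explanation, on which the proofs do not depend. Let $w$ be a smooth solution of the first-order equation. To first order, viscosity changes the cost of a characteristic by $\eps\int\Delta w\,dt$. Consider a thin beam of characteristics with momentum $\xi$. Widening it by a factor $e^k$ in a transversal direction $\eta\perp DH(\xi)$ contributes about $\eps kT$, where
\[
T=\frac{|\eta|^2}{\langle D^2H(\xi)\eta,\eta\rangle}.
\]
The quantity $T$ acts as a temperature; for $H=|\xi|^p$ it equals $|\xi|^{2-p}/p$. If $T$ is constant, a beam that returns to its original width gains nothing. Otherwise we can widen the beam where $T$ is low and narrow it where $T$ is high, and gain a multiple of $\eps$ in each cycle. Measurable data leave room for about $1/\eps$ cycles, so the total gain is of order one. The picture is that of a stochastic heat engine, as in \cite{SS}.
\end{rem}

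It remains to find how much regularity of $f$ rules out this mechanism. For $x\in\Omega$ and $\ell>0$, set
\[
\osc_\ell f(x):=\ell^{-2n}\int_{\Omega\cap B(x,\ell)}\int_{\Omega\cap B(x,\ell)}|f(y)-f(z)|\,dy\,dz.
\]

\begin{thm}[Convergence for all convex Hamiltonians]\label{thm:conv}
Assume {\rm(H1)} and $f\in L^\infty(\Omega)$. Then $u^\eps\to u$ locally uniformly in $\Omega$ in each of the following cases.
\begin{itemize}
\item[(i)] For every $\sigma>0$,
\begin{equation}\label{eq:O}
\big|\{x\in\Omega:\ \osc_\ell f(x)>\sigma\}\big|=o(\ell^{n-1})\qquad\text{as }\ell\to0.
\end{equation}
This holds if $n=1$, if $f\in VMO$, or if $n\ge2$ and $f\in W^{1,n-1}(\Omega)$.
\item[(ii)] $n=2$ and $f\in BV(\Omega)$.
\end{itemize}
\end{thm}

By \eqref{eq:Df}, the function in Theorem \ref{thm:fail} satisfies \eqref{eq:O} with $O(\ell^{n-1})$ in place of $o(\ell^{n-1})$. If $n\ge3$, it belongs to $W^{1,q}(\Omega)$ for all $1\le q<n-1$. The three theorems therefore give the following.

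\begin{cor}\label{cor:main}
Assume {\rm(H1)} and {\rm(H2)}.
\begin{itemize}
\item[(i)] The limit of $u^\eps$ exists for every $f\in L^\infty(\Omega)$ if and only if $n=1$ or $H$ is a multiple of $|\xi|^2$. For $H=|\xi|^p$, this means $n=1$ or $p=2$.
\item[(ii)] If $n\ge3$ and $H$ is not a multiple of $|\xi|^2$, the limit exists for every $f\in L^\infty(\Omega)\cap W^{1,q}(\Omega)$ if and only if $q\ge n-1$.
\end{itemize}
\end{cor}

\begin{rem}
A linear change of variables shows that convergence also fails for $H=|\xi|^2$ if $\Delta u^\eps$ is replaced by $\tr(\mathsf aD^2u^\eps)$, where $\mathsf a$ is a constant positive definite matrix that is not a multiple of the identity. The failure is not caused by the boundary layer; see Remark \ref{rem:dir}. We do not describe all the limit points of $u^\eps$ when there are several, and we claim no rate for the upper bound on $u^\eps-u$.
\end{rem}

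\subsection*{Organization of the paper}
Section \ref{sec:prelim} collects estimates that hold for all bounded data. Theorems \ref{thm:quad} and \ref{thm:conv} are proved in Section \ref{sec:conv}, and Theorem \ref{thm:fail} in Section \ref{sec:fail}. The Appendix recalls why \eqref{eq:eps} is solvable.

\section{Preliminaries}\label{sec:prelim}

We write
\[
\cL^\eps[v]:=v+H(Dv)-f-\eps\Delta v,
\]
and call $v\in\cW(\Omega)$ a subsolution if $\cL^\eps[v]\le0$ a.e. Fix a smooth radial probability density $\rho$ supported in $B(0,1)$, and let $\rho_r=r^{-n}\rho(\cdot/r)$. Positive constants $c,C$ may change from line to line and do not depend on $\eps$. By (H1) and convexity,
\begin{equation}\label{eq:Hlip}
|H(\xi+\xi')-H(\xi)|\le C(1+|\xi|^{p-1})|\xi'|\qquad\text{for }|\xi'|\le1.
\end{equation}

The supremum in \eqref{eq:0} is attained. Indeed, each competitor satisfies $v\le f$ a.e., the constant $-\|f\|_\infty$ is a competitor, and the competitors above this constant have uniformly bounded gradients. The class is closed under finite maxima and, by convexity, under uniform limits. Hence
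\begin{equation}\label{eq:u}
u+H(Du)\le f\ \text{ a.e.},\qquad u\le f\ \text{ a.e.},
\end{equation}
and $u$ is Lipschitz in $\Omega$, with a constant depending only on $H$, $\Omega$ and $\|f\|_\infty$.

\subsection{Comparison and local estimates}

\begin{lem}\label{lem:comp}
Let $O\subset\Omega$ be open, and let $v_1,v_2\in\cW(O)$ satisfy $\cL^\eps[v_1]\le\cL^\eps[v_2]$ a.e. Then $v_1-v_2$ has no positive local maximum in $O$. Consequently, $u^\eps$ lies above every bounded subsolution in $\Omega$. In particular $u^\eps\ge-\|f\|_\infty$.
\end{lem}

\begin{proof}
We have $\eps\Delta(v_1-v_2)\ge v_1-v_2+H(Dv_1)-H(Dv_2)$ a.e. The right side is continuous, and it is positive at a positive local maximum. Thus $v_1-v_2$ would be strictly subharmonic near that point, which is impossible. The rest follows because $u^\eps\to+\infty$ at $\partial\Omega$.
\end{proof}

The next estimate is of a standard Morrey type; compare \cite{DP}.

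\begin{lem}\label{lem:local}
Let $v\ge-\|f\|_\infty$ be a subsolution, and let $p'=p/(p-1)$. If $B(x,2r)\subset\Omega$, then
\begin{equation}\label{eq:morrey}
r^{-n}\int_{B(x,r)}\big(|v|+|Dv|^p\big)\le C\big(1+(\eps/r)^{p'}\big).
\end{equation}
If $B(x,2\eps)\subset\Omega$, then $\bar v:=v*\rho_\eps$ satisfies
\begin{equation}\label{eq:bar}
|\bar v(x)|+|D\bar v(x)|\le C,\qquad \eps^{-n}\int_{B(x,\eps)}|v-\bar v(x)|\le C\eps,\qquad v(x)\le\bar v(x)+C\eps.
\end{equation}
\end{lem}

\begin{proof}
Take a cutoff function $\zeta$ supported in $B(x,2r)$, equal to $1$ on $B(x,r)$, with $|D\zeta|\le C/r$. Testing with $\zeta^{p'}$ gives
\[
\int\big(v+\|f\|_\infty+c_0|Dv|^p\big)\zeta^{p'}\le Cr^n+\eps p'\int\zeta^{p'/p}|Dv||D\zeta|.
\]
Young's inequality yields \eqref{eq:morrey}. The case $r=\eps$ and Poincar\'e's inequality give the first two bounds in \eqref{eq:bar}. The third follows from $\Delta v\ge-2\|f\|_\infty/\eps$ and the mean value inequality.
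\end{proof}

\subsection{The upper bound}
One half of the convergence holds for all data.

\begin{prop}\label{prop:upper}
For every compact $K\subset\Omega$, we have $\limsup_{\eps\to0}\max_K(u^\eps-u)\le0$.
\end{prop}

\begin{proof}
By \eqref{eq:bar}, every sequence $\eps\to0$ has a subsequence along which $u^\eps*\rho_\eps$ converges locally uniformly to some $v\in W^{1,\infty}(\Omega)$, and $u^\eps\to v$ in $L^1_{\rm loc}$. For fixed $r$, Jensen's inequality gives
\[
u^\eps*\rho_r+H(u^\eps*D\rho_r)\le f*\rho_r+\eps\,u^\eps*\Delta\rho_r
\]
at distance more than $r$ from $\partial\Omega$. Let $\eps\to0$ and then $r\to0$. We get $v+H(Dv)\le f$ a.e., so $v\le u$. The last bound in \eqref{eq:bar} concludes the proof.
\end{proof}

\subsection{Errors with small averages}
The viscous equation does not see errors whose averages at scale $\eps$ are small. For $g\ge0$, extended by zero outside $\Omega$, put
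\[
[g]_\eps:=\sup_{x\in\R^n}\eps^{-n}\int_{B(x,\eps)}g.
\]

\begin{lem}\label{lem:corr}
Let $v\in C^2(\overline\Omega)$ satisfy $\cL^\eps[v]\le g+\tau$ a.e., where $\tau\ge0$ is a constant, $0\le g\le M$ and $|Dv|\le M$. Then
\[
u^\eps\ge v-\tau-C[g]_\eps^{1/(n+1)}\qquad\text{in }\Omega,
\]
where $C$ depends only on $M$, $H$ and $n$.
\end{lem}

\begin{proof}
Let $G>0$ be the Bessel kernel, that is, the decaying fundamental solution of $1-\Delta$. Set $\psi=\eps^{1-n}G(\cdot/\eps)*g\ge0$. Then $\psi\in\cW(\R^n)$ and $\eps\Delta\psi=\psi/\eps-g$. The functions $G$ and $DG$ belong to $L^{(n+1)/n}$ and decay exponentially. Applying H\"older's inequality on a grid of cubes of side $\eps$, we find
\[
\psi/\eps+|D\psi|\le C[g^{n+1}]_\eps^{1/(n+1)}\le C[g]_\eps^{1/(n+1)}.
\]
Since $H$ is locally Lipschitz, $\cL^\eps[v-\psi]\le\tau+C[g]_\eps^{1/(n+1)}$. Subtracting this constant from $v-\psi$ gives a bounded subsolution, and Lemma \ref{lem:comp} applies.
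\end{proof}

\section{Convergence}\label{sec:conv}

In view of Proposition \ref{prop:upper}, only lower bounds for $u^\eps$ are needed in this section.

\subsection{The quadratic Hamiltonian}

\begin{proof}[Proof of Theorem \ref{thm:quad}]
Multiplying $u^\eps$, $u$ and $f$ by $a$, we may assume $a=1$. Let $z=u-u^\eps$. It is locally Lipschitz and tends to $-\infty$ at $\partial\Omega$. Subtracting \eqref{eq:eps} from \eqref{eq:u} gives
\begin{equation}\label{eq:z}
z+|Dz|^2+2Du^\eps\cdot Dz+\eps\Delta u^\eps\le0\qquad\text{a.e.}
\end{equation}

\noindent\textbf{Step 1. An integral bound.}
For $\tau>0$, the function $\zeta=(e^{2z/\eps}-\tau)_+$ is Lipschitz with compact support in $\Omega$. On $\{\zeta>0\}$ we have $\eps D\zeta=2(\zeta+\tau)Dz$. Test \eqref{eq:z} with $\zeta$ and integrate the last term by parts. The terms containing $\zeta\,Du^\eps\cdot Dz$ cancel, leaving
\[
\int_\Omega\zeta\,(z+|Dz|^2)\le2\tau\int_{\{\zeta>0\}}(Du-Dz)\cdot Dz\le\frac\tau2\int_\Omega|Du|^2.
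\]
The function $ze^{2z/\eps}$ is bounded, so letting $\tau\to0$ gives $\int_\Omega ze^{2z/\eps}\le0$. Since $se^s\ge e^s-1$ for all real $s$,
\begin{equation}\label{eq:exp}
\int_\Omega e^{2z/\eps}\le|\Omega|.
\end{equation}

\noindent\textbf{Step 2. A pointwise bound.}
Fix $x_0\in\Omega$, and let $L$ be the Lipschitz constant of $u$. The function $\psi=e^{(u(x_0)-u^\eps)/\eps}$, extended by zero, is continuous on $\R^n$. In $\Omega$ it satisfies
\[
\eps^2\Delta\psi=(f-u^\eps)\psi\ge z\psi,
\]
because $u\le f$. In $\Omega\cap B(x_0,\eps)$ we have $\psi\le e^Le^{z/\eps}$, so $z>0$ wherever $\psi>e^L$. Hence $(\psi-e^L)_+$ is subharmonic in $B(x_0,\eps)$. The mean value inequality, the Cauchy--Schwarz inequality and \eqref{eq:exp} give
\[
e^{z(x_0)/\eps}=\psi(x_0)\le e^L+C\eps^{-n}\int_{\Omega\cap B(x_0,\eps)}e^{z/\eps}\le C\eps^{-n/2}.
\]
Taking logarithms proves the lower bound. Convergence follows from Proposition \ref{prop:upper}.
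\end{proof}

\subsection{General convex Hamiltonians}
We mollify $u$ at a scale somewhat larger than $\eps$, and flatten the result where $f$ oscillates. The price of flattening is the length of the set of values that $u$ takes there. This is why the threshold in \eqref{eq:O} is one-dimensional.

Call a field $e\in C_c^\infty(\R^n;\R^n)$ \emph{admissible} if $|e|\le3$ and $e\cdot\mathbf n\le-2$ on $\partial\Omega$, where $\mathbf n$ is the outer unit normal. For small $\ell$, we then have $\overline B(x+\ell e(x),\ell)\subset\Omega$ for all $x\in\overline\Omega$. Define
\[
u_\ell(x)=(u*\rho_\ell)(x+\ell e(x)),\qquad f_\ell(x)=(f*\rho_\ell)(x+\ell e(x)).
\]
For $\sigma>0$, let
\[
E_\ell=\Big\{x\in\Omega:\ \ell^{-n}\int_{\Omega\cap B(x,\ell)}(f_\ell-f)_+>\sigma\Big\},
\]
and let $N_\ell$ be the largest cardinality of a $2\ell$-separated subset of $E_\ell$.

\begin{prop}\label{prop:flat}
There is a constant $C$ such that, for all admissible $e$, all $\sigma>0$ and all $m\ge2$,
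\[
\limsup_{\eps\to0}\,\sup_\Omega(u-u^\eps)\le C\Big(\frac1m+(m^n\sigma)^{1/(n+1)}+\limsup_{\ell\to0}\ell N_\ell\Big).
\]
\end{prop}

\begin{proof}
Let $\ell=m\eps$. Below, $o(1)$ denotes quantities that tend to zero uniformly in $\Omega$ as $\eps\to0$, with $e$ and $m$ fixed. For small $\ell$, the Lipschitz bound on $u$ and Jensen's inequality give
\[
|u_\ell-u|\le C\ell,\qquad|Du_\ell|\le C,\qquad|D^2u_\ell|\le C/\ell,\qquad u_\ell+H(Du_\ell)\le f_\ell+o(1),
\]
with $C$ independent of $e$.

The set $E_\ell$ is covered by $N_\ell$ balls of radius $2\ell$. Hence $u_\ell(E_\ell)$ lies in a union $I$ of $N_\ell$ intervals of length $C\ell$. Let $J$ be the $\ell$-neighborhood of $I$. Define $\Theta$ by $\Theta(0)=0$ and by letting $1-\Theta'$ be a mollification at scale $\ell$ of the indicator function of $J$. Then
\[
0\le\Theta'\le1,\qquad\Theta'=0\text{ on }I,\qquad|\Theta''|\le C/\ell,\qquad|\Theta(t)-t|\le C\ell N_\ell.
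\]
Put $v=\Theta(u_\ell)$. Then $|Dv|\le C$ and $\eps|\Delta v|\le C/m$.

On $E_\ell$ we have $Dv=0$. Since $u\le f$, it follows that $v+H(Dv)\le f+C\ell N_\ell+o(1)$ a.e. there. Everywhere in $\Omega$ we have $H(Dv)\le H(Du_\ell)$, by convexity and $H(0)=\min H$. Therefore
\[
\cL^\eps[v]\le g+\frac Cm+C\ell N_\ell+o(1),\qquad g:=(f_\ell-f)_+\mathbf 1_{\Omega\setminus E_\ell}.
\]
A ball of radius $\eps$ that contains a point $x\in\Omega\setminus E_\ell$ lies in $B(x,\ell)$. Thus $[g]_\eps\le m^n\sigma$, and Lemma \ref{lem:corr} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
By Proposition \ref{prop:flat}, it suffices to show that, for each fixed $\sigma$, the quantity $\limsup_{\ell\to0}\ell N_\ell$ can be made arbitrarily small by the choice of $e$. We then let $\sigma\to0$, and finally $m\to\infty$.

For small $\ell$ and $x\in\Omega$, the set $\Omega\cap B(x,\ell)$ is star-shaped with respect to a ball of radius $\ell/4$. So its volume is at least $c\ell^n$, and Poincar\'e's inequality holds on it with a uniform constant:
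\begin{equation}\label{eq:poinc}
\osc_\ell f(x)\le C\ell^{1-n}|Df|\big(\Omega\cap B(x,\ell)\big)\qquad\text{if }f\in BV(\Omega).
\end{equation}
Also, $f_\ell(y)$ is an average of $f$ over $\Omega\cap B(y,4\ell)$ with a density bounded by $C\ell^{-n}$. Hence
\begin{equation}\label{eq:Eosc}
\osc_{5\ell}f(x)\ge c\sigma\qquad\text{for }x\in E_\ell.
\end{equation}

\smallskip\noindent\textbf{Case (i).}
Take any admissible $e$. By \eqref{eq:Eosc}, $\osc_{6\ell}f\ge c\sigma$ in $\Omega\cap B(x,\ell)$ whenever $x\in E_\ell$. These sets are disjoint when $x$ ranges over a $2\ell$-separated set. So \eqref{eq:O} gives $N_\ell\,\ell^n=o(\ell^{n-1})$, as required.

We now check the listed examples. If $n=1$, then $\osc_\ell f\to0$ in $L^1(\Omega)$, which implies \eqref{eq: O}. If $f\in VMO$, the set in \eqref{eq:O} is empty for small $\ell$. If $f\in W^{1,n-1}(\Omega)$ and $\tau>0$, write $f=f_1+f_2$ with $f_1\in C^1(\overline\Omega)$ and $\|Df_2\|_{L^{n-1}}\le\tau$. Then $\osc_\ell f_1\le\sigma/2$ for small $\ell$, while $\|\osc_\ell f_2\|_{L^{n-1}}\le C\ell\tau$ by \eqref{eq:poinc}. The set in \eqref{eq:O} therefore has measure at most $C(\ell\tau/\sigma)^{n-1}$, and $\tau$ is arbitrary.

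\smallskip\noindent\textbf{Case (ii).}
We use the following facts about $BV$ functions in the plane \cite[Chapters 2 and 3]{AFP}. At every point $x$ of the jump set $J_f$, the functions $y\mapsto f(x+\ell y)$ converge in $L^1_{\rm loc}$ to a step function $F_x(y)$, which is a nondecreasing function of $y\cdot\nu(x)$ for a unit vector $\nu(x)$. The restriction $\mu$ of $|Df|$ to $\Omega\setminus J_f$ vanishes on sets of $\sigma$-finite length. Consequently $\mu(B(x,r))=o(r)$ for $\mu$-a.e.\ $x$.

Fix $\tau>0$. By the theorems of Egorov and Lusin, there is a compact $K\subset J_f$ with $|Df|(J_f\setminus K)<\tau$, on which $\nu$ is continuous and the convergence to $F_x$ in $L^1(B(0,10))$ is uniform. By Egorov's theorem again, the restriction of $|Df|$ to $\Omega\setminus K$ can be written as $\mu_1+\mu_2$, with
\[
\mu_1(\Omega)<2\tau,\qquad\sup_x\mu_2(B(x,r))=o(r).
\]
Choose an admissible $e$ with $e\cdot\nu\le-2$ on $K$.

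Let $x\in K$ and let $\ell$ be small. Then $e\cdot\nu(x)\le-1$ in $B(x,6\ell)$. If $f$ were equal to $F_x((\cdot-x)/\ell)$, monotonicity would give $f_\ell\le f$ in this ball. Therefore
\[
\ell^{-2}\int_{B(x,6\ell)}(f_\ell-f)_+\le C\int_{B(0,10)}|f(x+\ell y)-F_x(y)|\,dy\longrightarrow0
\]
uniformly in $x\in K$. It follows that, for small $\ell$, the ball $B(x',5\ell)$ misses $K$ whenever $x'\in E_\ell$. By \eqref{eq:poinc} and \eqref{eq:Eosc}, such a ball has $(\mu_1+\mu_2)$-measure at least $c\sigma\ell$. So it has $\mu_1$-measure at least $c\sigma\ell/2$. These balls have bounded overlap when their centers are $2\ell$-separated. Hence $\ell N_\ell\le C\tau/\sigma$, and $\tau$ is arbitrary.
\end{proof}

\section{Failure of convergence}\label{sec:fail}

In this section $n\ge2$, and (H1) and (H2) hold. In particular,
\begin{equation}\label{eq:pos}
DH(\xi)\cdot\xi\ge H(\xi)>0\qquad\text{for }\xi\ne0.
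\end{equation}

\subsection{A characterization of the quadratic Hamiltonian}
Consider the smooth manifold
\[
\cP=\big\{(\xi,\eta):\ \xi\ne0,\ \ DH(\xi)\cdot\eta=0,\ \ \langle D^2H(\xi)\eta,\eta\rangle=1\big\}.
\]
On $\cP$, the temperature of Remark \ref{rem:heur} is $|\eta|^2$.

\begin{lem}\label{lem:rigid}
If $|\eta|$ is locally constant on $\cP$, then $H$ is a multiple of $|\xi|^2$.
\end{lem}

For $H=|\xi|^p$ this is immediate, since $|\eta|^2=|\xi|^{2-p}/p$.

\begin{proof}
The quotient of $\cP$ by $\eta\mapsto-\eta$ is connected, so $|\eta|^2\equiv1/(2a)$ for some $a>0$. The level sets $\Gamma_t=\{H=t\}$, $t>0$, are smooth closed convex hypersurfaces. All principal curvatures of $\Gamma_t$ equal $2a/|DH|$, and $\Gamma_t$ moves outward with normal velocity $1/|DH|$.

If $n\ge3$, each $\Gamma_t$ is totally umbilical, hence a sphere. Then $|DH|$ is constant on $\Gamma_t$, and so is the normal velocity. The spheres are therefore concentric.

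If $n=2$, the curves $\Gamma_{-2as}$, $s<0$, form a closed convex embedded ancient solution of the curve shortening flow. By the theorem of Daskalopoulos, Hamilton and Sesum \cite{DHS}, such a solution consists either of concentric circles or of Angenent ovals. The ovals stay in a fixed strip, whereas the curves $\Gamma_t$ sweep out $\R^2\setminus\{0\}$. So they are concentric circles.

In both cases the center is $0$, because $\Gamma_t$ shrinks to $0$ as $t\to0$. The formula for the curvature gives $DH(\xi)=2a\xi$.
\end{proof}

From now on, $H$ is not a multiple of $|\xi|^2$.

\subsection{A periodic beam}
The next lemma builds the cycle of Remark \ref{rem:heur}. The matrix $S$ will be the Hessian of a solution along a characteristic, and $Q$ will describe the cross-section of the beam. Prescribing second-order jets along a ray is familiar from the theory of Gaussian beams \cite{Ralston}.

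\begin{lem}\label{lem:cycle}
After a rotation of coordinates, there are smooth $1$-periodic maps $\xi(t)\in\R^n\setminus\{0\}$ and symmetric matrices $Q(t),S(t)$ with the following properties, where $V=DH(\xi)$ and $A=D^2H(\xi)$:
\begin{itemize}
\item[(i)] the first component of $V$ is positive, $Q\ge0$, and $\ker Q=\R V$;
\item[(ii)] $SV=\dot\xi$ and $\dot Q+QAS+SAQ=0$;
\item[(iii)] $\int_0^1\tr S\,dt<0$.
\end{itemize}
\end{lem}

\begin{proof}
By Lemma \ref{lem:rigid}, there is an arbitrarily short smooth arc $(\xi,\eta_1)$ in $\cP$ on which $|\eta_1|$ is not constant. After a rotation, the first component of $V$ is positive along it. By the Gram--Schmidt process, complete $\eta_1$ to a smooth basis $\eta_1,\dots,\eta_{n-1}$ of $V^\perp$ that is orthonormal for $A$. Traverse the arc back and forth, so that all these objects become smooth and $1$-periodic in $t$. The function $T(t):=|\eta_1(t)|^2$ is not constant.

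Let $\beta=\langle A^{-1}V,V\rangle^{1/2}$, $\eta_n=\beta^{-1}A^{-1}V$, and $a_i=A\eta_i$. Then
\[
\eta_i\cdot a_j=\delta_{ij}\quad(1\le i,j\le n),\qquad V=\beta a_n.
\]
For a constant $k>0$ to be chosen, set
\[
\lambda_1=e^{-2k\dot T},\qquad\lambda_i=1\ \ (1<i<n),\qquad\lambda_n=0,\qquad Q=\sum_i\lambda_i\,\eta_i\otimes\eta_i.
\]
Property (i) holds. We look for $S=\sum_{i,j}S_{ij}\,\eta_i\otimes\eta_j$, so that $S_{ij}=\langle Sa_i,a_j\rangle$. Since $AQa_i=\lambda_ia_i$, the second equation in (ii) is equivalent to
\begin{equation}\label{eq:lyap}
\dot\lambda_i\delta_{ij}+\lambda_i\,\dot\eta_i\cdot a_j+\lambda_j\,\dot\eta_j\cdot a_i+(\lambda_i+\lambda_j)S_{ij}=0\qquad(1\le i,j\le n).
\end{equation}
For $i,j<n$, we take \eqref{eq:lyap} as the definition of $S_{ij}$. For $i\le n$, we define $S_{in}=S_{ni}=\beta^{-1}\dot\xi\cdot a_i$, which is the first equation in (ii).

It remains to check \eqref{eq:lyap} for $j=n$. It is trivial if $i=n$. If $i<n$, then $\dot V=A\dot\xi$ shows that its left side is
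\[
\lambda_i\beta^{-1}\big(\dot\eta_i\cdot V+\dot V\cdot\eta_i\big)=\lambda_i\beta^{-1}\frac{d}{dt}(\eta_i\cdot V)=0.
\]
This proves (ii).

The ratios $\lambda_i/(\lambda_i+\lambda_j)$ lie in $[0,1]$. So all the $S_{ij}$ are bounded independently of $k$, except for the term $-\dot\lambda_1/(2\lambda_1)=k\ddot T$ in $S_{11}$. Thus $\tr S=kT\ddot T+O(1)$, and
\[
\int_0^1\tr S\,dt=-k\int_0^1\dot T^2\,dt+O(1).
\]
This is negative for large $k$.
\end{proof}

\subsection{A strict supersolution in a tube}
We say that a function or a set is $\omega$-periodic if it is invariant under translation by the vector $\omega$.

\begin{prop}\label{prop:cell}
There exist vectors $\omega,P\in\R^n\setminus\{0\}$, with $DH(P)$ a positive multiple of $\omega$, constants $M>0$ and $\delta,\theta\in(0,1)$, and
\begin{itemize}
\item an $\omega$-periodic $\phi\in C^\infty(\R^n)$ supported in $Z:=\{M\le\dist(x,\R\omega)\le3M\}$,
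\item a nonempty $\omega$-periodic open set $\cT\subset Z$,
\item an $\omega$-periodic $\Phi\in C^\infty(\cT)$ with $\Phi\ge0$ and $\Phi\to+\infty$ at $\partial\cT$,
\end{itemize}
such that $w(x):=P\cdot x+\phi(x)$ satisfies
\begin{equation}\label{eq:cell}
H(Dw+D\Phi+\xi')-\delta\Delta(w+\Phi)\ge H(Dw)+\theta\qquad\text{in }\cT,\ \text{ for all }|\xi'|\le\theta.
\end{equation}
\end{prop}

\begin{proof}
\textbf{Step 1. The functions $w$ and $h$.}
Let $\xi,Q,S,V,A$ be as in Lemma \ref{lem:cycle}. Let $\gamma$ be a curve with $\dot\gamma=V$, and put $\omega=\int_0^1V\,dt$. Each $x\in\R^n$ can be written uniquely as $x=\gamma(t)+y$ with $y_1=0$, and $t,y$ are smooth functions of $x$. Translation by $\omega$ replaces $(t,y)$ with $(t+1,y)$. Define
\[
w(x)=\int_0^t\xi\cdot V\,ds+\xi(t)\cdot y+\tfrac12\langle S(t)y,y\rangle,\qquad h(x)=\tfrac12\langle Q(t)y,y\rangle.
\]
We claim that at $\gamma(t)$,
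\begin{equation}\label{eq:jets}
Dw=\xi,\qquad D^2w=S,\qquad Dh=0,\qquad D^2h=Q.
\end{equation}
The derivatives in the directions $\{y_1=0\}$ are correct by definition. Differentiating along $\gamma$ gives first $Dw\cdot V=\xi\cdot V$, so $Dw=\xi$. It then gives $D^2w\,V=\dot\xi=SV$. A symmetric matrix is determined by its quadratic form on $\{y_1=0\}$ and its action on the transversal vector $V$, so $D^2w=S$. The same argument applies to $h$, since $QV=0$.

Near $\gamma$ the field $b=DH(Dw)$ is smooth, and on $\gamma$ we have $b=V$ and $Db=AS$. By \eqref{eq:jets}, the function $b\cdot Dh$ vanishes on $\gamma$, its gradient there is $QV=0$, and its Hessian there is $\dot Q+QAS+SAQ=0$. Also, $Q$ is positive definite on $\{y_1=0\}$, and $Dh\cdot y=2h$. By periodicity, for small $|y|$,
\begin{equation}\label{eq:inv}
|b\cdot Dh|\le C|y|^3,\qquad c|y|\le|Dh|\le C|y|.
\end{equation}
Moreover $h\ge c|y|^2$ for all $y$.

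By \eqref{eq:pos}, $w(x+\omega)-w(x)=\int_0^1\xi\cdot V\,dt$ is a positive constant. Let $P$ minimize $H$ on the hyperplane where $P\cdot\omega$ equals this constant. Then $P\ne0$ and $DH(P)$ is parallel to $\omega$. By \eqref{eq:pos}, it is a positive multiple of $\omega$.

The function $w-P\cdot x$ is $\omega$-periodic. Let $\phi$ be its product with a compactly supported cutoff in $y$ that equals $1$ for $|y|\le1$. The support of this cutoff lies within some distance $M$ of the line $\gamma(0)+\R\omega$. We choose $\gamma(0)$ at distance $2M$ from $\R\omega$, so that $\phi$ is supported in $Z$. From now on we work where $|y|<1$, and there the two definitions of $w$ agree.

\smallskip\noindent\textbf{Step 2. Confinement.}
By Lemma \ref{lem:cycle}(iii), we can fix $\mu\in(0,1)$ such that
\[
\Lambda:=-\int_0^1(\tr S+\mu\tr Q)\,dt>0.
\]
Let $\alpha=1/(p-1)$. For a small $r>0$, set
\[
\cT=\{h<r\},\qquad\Psi(s)=\frac{\mu r}{\alpha}\Big(1-\frac sr\Big)^{-\alpha},\qquad W=w+\Psi(h).
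\]
Then $\Psi'(0)=\mu\le\Psi'$. Since $p(\alpha+1)\ge\alpha+2$, we also have $\Psi''\le C_r(\Psi')^p$.

For small $|y|$, the gradient $Dw$ stays in a compact subset of $\R^n\setminus\{0\}$. By (H2),
\[
H(Dw+\xi')-H(Dw)\ge b\cdot\xi'+c\min\{|\xi'|^2,|\xi'|\}\qquad\text{for all }\xi'\in\R^n.
\]
Indeed, this is Taylor's formula for small $\xi'$, and convexity along rays extends it to all $\xi'$. Take $\xi'=\Psi'(h)Dh$ and use \eqref{eq:inv}:
\[
H(DW)-H(Dw)\ge\Psi'(h)\,|y|^2\,(c\mu-C|y|).
\]
Here $c,C$ do not depend on $r$. Fix $r$ so small that $|y|<1$ and $C|y|\le c\mu/2$ in $\cT$. Then
\begin{equation}\label{eq:gap}
H(DW)-H(Dw)\ge c|y|^2\qquad\text{in }\cT.
\end{equation}

\smallskip\noindent\textbf{Step 3. The corrector.}
On $\gamma$ we have $DW=\xi$ and $\Delta W=\tr S+\mu\tr Q$. By the definition of $\Lambda$, there is a $1$-periodic function $\chi\ge0$ with $\dot\chi=\tr S+\mu\tr Q+\Lambda$. Regard $\chi$ as a function of $x$ through $t$. Then
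\[
DH(DW)\cdot D\chi-\Delta W=\Lambda\qquad\text{on }\gamma.
\]
Choose $r_1>0$ so small that $\mathcal N=\{|y|\le r_1\}$ lies in $\cT$, and that on $\mathcal N$ we have $DW\ne0$ and the left side above is at least $\Lambda/2$. Put $\Phi=\Psi(h)+\delta\chi$, and let
\[
\mathcal E:=H(DW+\delta D\chi+\xi')-\delta\Delta W-\delta^2\Delta\chi-H(Dw).
\]
The inequality \eqref{eq:cell} says that $\mathcal E\ge\theta$.

On $\mathcal N$, convexity and \eqref{eq:gap} give
\[
\mathcal E\ge\delta\Lambda/2-C|\xi'|-C\delta^2.
\]
On $\cT\setminus\mathcal N$, we have $\Psi'(h)\le C(1+|DW|)$ by \eqref{eq:inv}. Hence $|\Delta W|\le C(1+|DW|^p)$ there. Moreover, $H(DW)-H(Dw)\ge c(1+|DW|^p)$ on this set. This follows from (H1) where $|DW|$ is large, and from \eqref{eq:gap} elsewhere. Using \eqref{eq:Hlip}, we obtain
\[
\mathcal E\ge(c-C\delta-C|\xi'|)(1+|DW|^p)\qquad\text{on }\cT\setminus\mathcal N.
\]
Choosing first $\delta$ and then $\theta$ small proves \eqref{eq:cell}.
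\end{proof}

\begin{rem}
Proposition \ref{prop:cell} also says something about Lipschitz periodic data. Extend $\phi$ periodically in the directions orthogonal to $\omega$, with periods larger than $6M$, and put $F=H(P+D\phi)$. Let $\overline H^{\,\kappa}(P)$ be the constant in the cell problem
\[
H(P+Dv)-\kappa\Delta v=F+\overline H^{\,\kappa}(P).
\]
Then $\overline H^{\,0}(P)=0$. Evaluating the equation with $\kappa=\delta$ at a maximum of $v-\phi-\Phi$ in $\cT$ gives $\overline H^{\,\delta}(P)\ge\theta$. So viscosity can \emph{raise} the effective Hamiltonian. For $H=|\xi|^2$ it never does, as one sees by testing the difference of the two cell problems with the weight $e^{2z/\kappa}$ of Section \ref{sec:conv}, where $z$ is the inviscid corrector minus the viscous one.
\end{rem}

\subsection{The counterexample}
We place copies of the tube at widely separated scales, accumulating on a segment. The argument in Step 3 below is a form of the perturbed test function method of Evans \cite{Evans}.

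\begin{proof}[Proof of Theorem \ref{thm:fail}]
Assume $0\in\Omega$. Fix $R\in(0,1)$ with $\overline B(0,3R)\subset\Omega$ and $3R|P|\le1/2$. Choose a nonnegative $U_0\in C_c^\infty(\Omega)$ with $U_0=1+P\cdot x$ in $B(0,3R)$. Choose also $\zeta\in C_c^\infty(B(0,2R))$ with $0\le\zeta\le1$ and $\zeta=1$ on $\overline B(0,R)$. Let $\ell_j=\ell_04^{-j^2}$ for $j\ge1$, and define
\[
U_k(x)=U_0(x)+\zeta(x)\sum_{j=1}^k\ell_j\,\phi(x/\ell_j),\qquad U=\lim_{k\to\infty}U_k,\qquad f=U+H(DU).
\]
Let $\Sigma=\R\omega\cap\overline B(0,2R)$.

The sets $\ell_jZ$ are pairwise disjoint. So $U_k$ and $U$ are uniformly Lipschitz, $|D^2U_k|\le C/\ell_k$, and $U$ is smooth outside $\Sigma$ with $|D^2U|\le C/\dist(x,\Sigma)$. For small $\ell_0$ we have $U\ge0$. Thus $f$ is bounded, nonnegative and compactly supported, and it satisfies \eqref{eq:Df}.

\smallskip\noindent\textbf{Step 1. $u=U$.}
By definition, $u\ge U$. Suppose that $z=u-U$ has a positive maximum over $\overline\Omega$ at $\bar x$. Near $\partial\Omega$ we have $u\le f=0=U$, so $\bar x\in\Omega$.

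Suppose $\bar x\notin\Sigma$. Near $\bar x$, the function $U$ is smooth and $f$ is continuous. By convexity, $u$ is a viscosity subsolution there. Hence $u(\bar x)+H(DU(\bar x))\le f(\bar x)$, that is, $z(\bar x)\le0$. This is a contradiction.

Suppose $\bar x\in\Sigma$. The open gaps $\{3M\ell_{j+1}<\dist(x,\R\omega)<M\ell_j\}$ are unions of lines parallel to $DH(P)$. In their intersection with $B(0,3R)$ we have $DU=P$. So \eqref{eq:u} and convexity give
\[
z+DH(P)\cdot Dz\le0\qquad\text{a.e. there.}
\]
Hence $s\mapsto e^sz(x+sDH(P))$ is nonincreasing along these lines, within $B(0,3R)$. Letting $j\to\infty$, we see that the same holds along $\R\omega$. Thus $z(\bar x-sDH(P))\ge e^sz(\bar x)>z(\bar x)$ for small $s>0$, again a contradiction.

\smallskip\noindent\textbf{Step 2. Viscosities between two scales.}
Let $\eps=\eps_k'=\sqrt{\ell_k\ell_{k+1}}$. We have
\[
\cL^\eps[U_k]\le g_k+C\eps/\ell_k,\qquad g_k:=|U_k+H(DU_k)-f|.
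\]
The functions $g_k$ are uniformly bounded, and $g_k$ vanishes at distance more than $3M\ell_{k+1}$ from $\R\omega$. So $[g_k]_\eps\le C(\ell_{k+1}/\eps)^{n-1}$. Both $\eps/\ell_k$ and $\ell_{k+1}/\eps$ tend to zero, and $n\ge2$. Lemma \ref{lem:corr} therefore gives $u^{\eps_k'}\ge u-o(1)$ in $\Omega$. Together with Proposition \ref{prop:upper}, this shows that $u^{\eps_k'}\to u$ locally uniformly.

\smallskip\noindent\textbf{Step 3. Viscosities matched to a scale.}
Let $\eps_j=\delta\ell_j$. On $O_j:=\ell_j\cT\cap\overline B(0,R)$ we have $u=U=1+\ell_jw(x/\ell_j)$. Define on this set
\[
\varphi_j(x)=u(x)+\ell_j\Phi(x/\ell_j)+\frac{\theta}{2R}|x|^2-\frac{\theta R}{4}.
\]
Apply \eqref{eq:cell} with $\xi'=\theta x/R$, and recall that $f=u+H(Du)$. For large $j$,
\[
\cL^{\eps_j}[\varphi_j]\ge\varphi_j-u+\theta-\frac{n\theta\eps_j}{R}\ge\frac{3\theta}4-\frac{n\theta\eps_j}{R}>0.
\]
The function $\varphi_j$ tends to $+\infty$ at $\ell_j\partial\cT$. On $O_j\cap\partial B(0,R)$, Proposition \ref{prop:upper} gives $\varphi_j\ge u+\theta R/4\ge u^{\eps_j}$ for large $j$. By Lemma \ref{lem:comp},
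\[
u^{\eps_j}\le\varphi_j\qquad\text{in }O_j.
\]

Fix a ball $B(x_*,r_*)$ with closure in $\cT$ and $r_*\le\delta$. Since $\Phi$ is bounded on it and $u(0)=1$,
\[
u^{\eps_j}\le1-\theta R/4+o(1)\qquad\text{in }B(\ell_jx_*,\ell_jr_*).
\]
This ball occupies a fixed fraction of $B(\ell_jx_*,\eps_j)$. By the second bound in \eqref{eq:bar}, the same inequality holds for $(u^{\eps_j}*\rho_{\eps_j})(\ell_jx_*)$. The first and third bounds in \eqref{eq:bar}, and the Lipschitz continuity of $u$, now give
\[
u^{\eps_j}(x)\le u(x)-\theta R/4+C|x|+o(1)\qquad\text{for }x\in B(0,R).
\]
After discarding finitely many $j$, we have $u^{\eps_j}\le u-\theta R/8$ in a fixed ball around $0$.
\end{proof}

\begin{rem}\label{rem:dir}
The same $f$ gives nonconvergence for the Dirichlet problem with $u^\eps=0$ on $\partial\Omega$. Its solutions are nonnegative subsolutions, so Lemma \ref{lem:local}, Proposition \ref{prop:upper} and Step 3 apply to them. Step 2 applies as well, because the subsolution that Lemma \ref{lem:corr} builds from $U_k$ is nonpositive on $\partial\Omega$.
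\end{rem}

\appendix
\section{Existence of solutions}

For $H=|\xi|^p$, existence is proved in \cite{LL}. We recall the standard argument for general $H$ satisfying (H1), with $\eps$ fixed.

For $k\ge\|f\|_\infty$, the constants $-\|f\|_\infty$ and $k$ are a subsolution and a supersolution. Since $H$ grows at most quadratically, the method of sub- and supersolutions \cite{AC} gives $v_k\in\bigcap_{r<\infty}W^{2,r}(\Omega)$ with
\[
\cL^\eps[v_k]=0\ \text{ in }\Omega,\qquad v_k=k\ \text{ on }\partial\Omega,\qquad -\|f\|_\infty\le v_k\le k.
\]
By Lemma \ref{lem:comp}, $v_k$ is nondecreasing in $k$. By \eqref{eq:morrey}, the sequence is bounded in $L^1_{\rm loc}$. Since $\Delta v_k\ge-C/\eps$, it is bounded in $L^\infty_{\rm loc}$.

On compact subsets we thus have $|v_k|\le C$ and $|\Delta v_k|\le C(1+|Dv_k|^2)$, with constants now depending on $\eps$. The interior estimates for equations with quadratic growth \cite[Chapter 4]{LU}, followed by the Calder\'on--Zygmund estimates, bound $v_k$ in $W^{2,r}_{\rm loc}$ for every $r<\infty$. Hence $v_k$ converges in $C^1_{\rm loc}$ to a function $u^\eps\in\cW(\Omega)$ with $\cL^\eps[u^\eps]=0$. Finally, $u^\eps\ge v_k$ for all $k$, so $u^\eps\to+\infty$ at $\partial\Omega$.

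\end{document}
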